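\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prf}{\noindent {\bfseries Proof} \ }
\newcommand{\qed}{\mbox{ $\square$}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large {\bfseries A short proof of the decomposition of\\[2mm]
the vertex operator algebra $V_{\sqrt{2}A_{3}}$}}
\end{center}
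\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\section{Introduction}

One calls a weight two vector $v$ of a vertex operator algebra $V$
conformal, of central charge $c$, when the modes of $Y(v,z)$ represent
the Virasoro algebra with that central charge. If the Virasoro element
is a sum of mutually orthogonal conformal vectors, then $V$ is a module
for a tensor product of Virasoro vertex operator algebras, and one can
ask for its irreducible constituents.

Dong, Li, Mason and Norton \cite{DLMN} found such a sum, with $l+1$
terms, in the lattice vertex operator algebra $V_{\sqrt{2}A_l}$. For
$l=3$ the four terms $\om^1,\ldots,\om^4$ generate a subalgebra
\[
T\cong L(\tfrac12,0)\ot L(\tfrac7{10},0)\ot L(\tfrac45,0)\ot L(1,0).
\]
The $T$-module $V_{\sqrt2A_3}$ was decomposed by Dong, Lam and Yamada
\cite[Theorem 3.7]{DLY1}. They move all four vectors into
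$V_{A_1^{\op3}}^+$ by explicit automorphisms, and then apply the results
of \cite{KMY} on $V_{\sqrt2A_2}$ and its modules, fusion rules, and the
rank one decompositions of \cite{DG}. Their method extends to type $D_l$
\cite{DLY2}. Later Lam and Yamada \cite{LY} treated every $A_l$ by the
coset construction of Goddard, Kent and Olive \cite{GKO}. In their
answer the last tensor factor is a module for a parafermion algebra. To
recover the theorem of \cite{DLY1} from it, one must still decompose
three level four parafermion modules under $L(1,0)$. This takes a
further input, such as the level four string functions \cite{KP},
\cite{Mo}, or the description of the parafermion theory as a $c=1$
orbifold, which is related to the conformal embedding of
$\widehat{sl}_2$ at level four in $\widehat{sl}_3$ at level one (see
\cite{DLY3} and \cite[Appendix A]{LGN}).

In this paper we prove the theorem of \cite{DLY1} without the results of
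\cite{KMY} or \cite{DG}, without fusion rules, and without any structure
theory or character formula for parafermions. Apart from the
construction of lattice vertex operator algebras, we quote only the
coset theorem and the textbook description of unitary Virasoro modules
with $c=1$. Both are stated in Section 2.

The main idea is to compute the first three coefficients of one trace
in two ways. Inside $A_1^{\op4}$, the coset theorem gives
$V_{\sqrt2A_3}=\bigoplus_{k=0,2,4}M_k\ot P_k$, where the $M_k$ are
explicit modules for $\om^1,\om^2,\om^3$ and the $P_k$ are unknown
modules for $\om^4$. The characters of $M_0,M_2,M_4$ begin with $1$,
$3p^{2/3}$, $2p$ and have no other terms below $p^{5/3}$. Hence the
characters of the $P_k$ appear as separate coefficients in the trace of
$p^{\,\om_1-\om^4_1}q^{\,\om^4_1}$. Inside $A_1^{\op3}$, the vector
$\om^4$ is a multiple of the square of a weight one vector, so the same
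trace is a count of monomials in a Fock space.

The use of $A_1^{\op4}$ is due to \cite{LY}. The use of $A_1^{\op3}$
and of the automorphism $\sg$ is due to \cite{DLY1}. We prove what we
need of each in Lemmas \ref{four} and \ref{three}. The two realizations
also occur together in \cite{AY}, where they serve to study a
permutation orbifold. What we add is the comparison of coefficients in
Lemma \ref{compare}, by which each realization supplies the part of the
answer that the other leaves open.

\section{Some properties of $V_{\Z\al}$}

We follow \cite{FLM} for the vertex operator algebra
$V_L=M(1)\ot\C[L]$ of a positive definite even lattice $L$, and write
$Y(u,z)=\sum u_nz^{-n-1}$. All inner products in our lattices are even.
Thus $\C[L]$ is the ordinary group algebra, and an isometric embedding
of lattices induces an embedding of vertex algebras with
$e^\lm\mapsto e^\lm$. Let $\theta$ be the involution of $V_L$ which
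changes the sign of each $h(-n)$ and sends $e^\lm$ to $e^{-\lm}$, and
let $V_L^+$ be its fixed point subalgebra. We denote by $L(c,h)$ the
irreducible highest weight Virasoro module, and by $\CL(m,j)$ the
irreducible highest weight $\widehat{sl}_2$-module of level $m$ whose
top level has dimension $j+1$. Characters are
$\ch_qW=\tr_Wq^{L(0)}$, and $\phi(q)=\prod_{n\ge1}(1-q^n)$.

Let $\la\al,\al\ra=2$. The vectors $\al(-1),e^\al,e^{-\al}$ form a
standard basis of $sl_2$, and $V_{\Z\al}\cong\CL(1,0)$. The formula for
lattice vertex operators gives $e^{\pm\al}_{-1}e^{\pm\al}=0$ and
$e^{\pm\al}_{-1}e^{\mp\al}=\frac12(\al(-1)^2\pm\al(-2))$. So for
$x=e^\al+e^{-\al}$ we have
\begin{equation}\label{square}
x_{-1}x=e^\al_{-1}e^{-\al}+e^{-\al}_{-1}e^\al=\al(-1)^2.
\end{equation}

Every automorphism of $sl_2$ extends uniquely to the vertex operator
algebra $\CL(1,0)$. As matrices,
$\al(-1)=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
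$x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Conjugation by the first extends to the involution $\psi$ acting as
$(-1)^n$ on $M(1)\ot e^{n\al}$, and conjugation by the second extends
to $\theta$. Conjugation by their sum interchanges the two matrices, so
its extension $\sg$ satisfies
\begin{equation}\label{sigma}
\sg(x)=\al(-1),\qquad \sg\psi\sg^{-1}=\theta.
\end{equation}
In particular $\theta q^{L(0)}$ and $\psi q^{L(0)}$ have the same trace
on $V_{\Z\al}$, which is Gauss' identity
\begin{equation}\label{gauss}
\prod_{n\ge1}\frac1{1+q^n}=\frac1{\phi(q)}\sum_{m\in\Z}(-1)^mq^{m^2}.
\end{equation}

We now state the two quoted results.

\medskip\noindent
{\bfseries The coset theorem} (\cite{GKO}; see also \cite{KR}).
If a standard basis $H,E,F$ of $sl_2$ generates an affine algebra of
level $m$, its Sugawara vector is
\[
\frac1{2(m+2)}\Bigl(\frac12H_{-1}H+E_{-1}F+F_{-1}E\Bigr).
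\]
Let $m\ge1$ and $0\le j\le m$. On $\CL(m,j)\ot\CL(1,0)$, the sum of the
Sugawara vectors of the two factors minus that of the diagonal
$\widehat{sl}_2$ defines a Virasoro algebra commuting with the diagonal
$\widehat{sl}_2$. As a module for these two algebras,
\begin{equation}\label{gko}
\CL(m,j)\ot\CL(1,0)\cong
\bigoplus_{\substack{0\le k\le m+1\\ k\equiv j\ (\mathrm{mod}\ 2)}}
L(c_m,h^m_{j,k})\ot\CL(m+1,k),
\end{equation}
where
\[
c_m=1-\frac6{(m+2)(m+3)},\quad
h^m_{j,k}=\frac{\bigl((m+3)(j+1)-(m+2)(k+1)\bigr)^2-1}{4(m+2)(m+3)}.
\]

\medskip\noindent
{\bfseries Central charge one} (\cite{KR}). The Fock modules of a free
boson with real charge are unitary Virasoro modules with $c=1$. A
unitary module with $c=1$ which is a sum of finite dimensional
$L(0)$-eigenspaces with nonnegative eigenvalues is a direct sum of
modules $L(1,h)$, and
\begin{equation}\label{cone}
\phi(q)\ch_qL(1,h)=
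\begin{cases}
q^{n^2/4}-q^{(n+2)^2/4}&\text{if } h=n^2/4,\ n\in\Z_{\ge0},\\
q^h&\text{otherwise.}
\end{cases}
\end{equation}

\section{Decomposition of $V_{\sqrt{2}A_{3}}$}

Let $\Phi$ be a root system of type $A_3$ with simple roots
$\be_1,\be_2,\be_3$ of square length $2$, and let $N=\sqrt2A_3$ be the
lattice spanned by $\sqrt2\Phi$. Write $\Phi_i^+$ for the set of
positive roots in the span of $\be_1,\ldots,\be_i$. The Virasoro element
of $V_N$ is $\om=\frac18\sum_{\be\in\Phi_3^+}\be(-1)^2$. Put $s^0=0$ and
\[
w_\be=\be(-1)^2-2(e^{\sqrt2\be}+e^{-\sqrt2\be}),\qquad
s^i=\frac1{2(i+3)}\sum_{\be\in\Phi_i^+}w_\be\quad(i=1,2,3).
\]
The conformal vectors of \cite{DLMN} which generate $T$ are
\[
\om^i=s^i-s^{i-1}\quad(i=1,2,3),\qquad \om^4=\om-s^3.
\]
We abbreviate $L(\frac12,h_1)\ot L(\frac7{10},h_2)\ot L(\frac45,h_3)$
to $[h_1,h_2,h_3]$ and set
\begin{equation}\label{Mk}
\begin{split}
M_0&=[0,0,0]\op[0,\tfrac35,\tfrac75]\op
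[\tfrac12,\tfrac1{10},\tfrac75]\op[\tfrac12,\tfrac32,0],\\
M_2&=[0,0,\tfrac23]\op[0,\tfrac35,\tfrac1{15}]\op
[\tfrac12,\tfrac1{10},\tfrac1{15}]\op[\tfrac12,\tfrac32,\tfrac23],\\
M_4&=[0,0,3]\op[0,\tfrac35,\tfrac25]\op
[\tfrac12,\tfrac1{10},\tfrac25]\op[\tfrac12,\tfrac32,3].
\end{split}
\end{equation}
Let $L_n=\Z\al_1\op\cdots\op\Z\al_n$ with
$\la\al_i,\al_j\ra=2\dl_{ij}$, so that $V_{L_n}=V_{\Z\al}^{\ot n}$. We
first place $N$ in $L_4$.

\begin{lem}\label{four}
There are Virasoro modules $P_0,P_2,P_4$ such that
\[
V_N\cong(M_0\ot P_0)\op(M_2\ot P_2)\op(M_4\ot P_4),
\]
where $\om^1,\om^2,\om^3$ act on the $M_k$ and $\om^4$ acts on the $P_k$.
\end{lem}

\prf Identify $\sqrt2\be_i$ with $\al_i-\al_{i+1}$. Then $N$ is the
orthogonal complement of $\dl=\al_1+\cdots+\al_4$ in $L_4$, and
\begin{equation}\label{vacuum}
V_N=\{v\in V_{L_4}\,|\,\dl(n)v=0\text{ for all }n\ge0\}.
\end{equation}
For $1\le m\le4$ let $\Om^m$ be the Sugawara vector of the diagonal
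$\widehat{sl}_2$ in the first $m$ factors of $V_{L_4}$. By
\eqref{square},
\begin{align*}
2(m+2)\Om^m
&=\frac32\sum_{i\le m}\al_i(-1)^2+\sum_{i<j\le m}
\bigl(\al_i(-1)\al_j(-1)+2e^{\al_i-\al_j}+2e^{\al_j-\al_i}\bigr).
\end{align*}
The term indexed by $i<j$ equals
$\frac12(\al_i(-1)^2+\al_j(-1)^2)-w_\be$ with
$\sqrt2\be=\al_i-\al_j$. Therefore
$\Om^m=\frac14\sum_{i\le m}\al_i(-1)^2-s^{m-1}$. Since
$\om=\frac14\sum_{i\le4}\al_i(-1)^2-\frac1{16}\dl(-1)^2$, we get
\[
\om^m=\Om^m+\tfrac14\al_{m+1}(-1)^2-\Om^{m+1}\quad(m=1,2,3),\qquad
\om^4=\Om^4-\tfrac1{16}\dl(-1)^2.
\]
So $\om^1,\om^2,\om^3$ are the vectors of the coset theorem, and three
applications of \eqref{gko} give
\[
V_{L_4}\cong\bigoplus_{k=0,2,4}\ \bigoplus_{a,b\in\{0,2\}}
[h^1_{0,a},h^2_{a,b},h^3_{b,k}]\ot\CL(4,k).
\]
The weights are
\[
(h^1_{0,a})=\begin{pmatrix}0&\frac12\end{pmatrix},\qquad
(h^2_{a,b})=\begin{pmatrix}0&\frac35\\[1mm]\frac32&\frac1{10}\end{pmatrix},
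\qquad
(h^3_{b,k})=\begin{pmatrix}0&\frac23&3\\[1mm]
\frac75&\frac1{15}&\frac25\end{pmatrix},
\]
so the inner sum is $M_k\ot\CL(4,k)$. The operators $\dl(n)$ and the
modes of $\om^4$ commute and act only on $\CL(4,k)$. By \eqref{vacuum}
we may take for $P_k$ the common kernel of the $\dl(n)$, $n\ge0$, in
$\CL(4,k)$.\quad\qed

\medskip
Next we place $N$ in $L_3$. Let $\gm=\al_1+\al_2+\al_3$, so that
$\la\gm,\gm\ra=6$.

\begin{lem}\label{three}
There is an isomorphism of vertex operator algebras $V_N\to V_{L_3}^+$
which sends $\om^4$ to $\frac1{12}\gm(-1)^2$.
\end{lem}

\prf Since $A_3=D_3$, we can identify $\sqrt2\Phi$ with the set of
twelve vectors $\pm\al_i\pm\al_j$, $1\le i<j\le3$. Then $N$ consists of
the $\sum n_i\al_i$ with $\sum n_i$ even, and $V_N$ is the fixed point
subalgebra of $\psi^{\ot3}$ in $V_{L_3}$. Put
$x^i=e^{\al_i}+e^{-\al_i}$ and $X=x^1+x^2+x^3$. As
$4\om=\sum\al_i(-1)^2$, equation \eqref{square} gives
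\[
12\,\om^4=4\om+2\sum_{\be\in\Phi}e^{\sqrt2\be}
=\sum_ix^i_{-1}x^i+2\sum_{i<j}x^i_{-1}x^j=X_{-1}X.
\]
By \eqref{sigma}, the automorphism $\sg^{\ot3}$ maps $V_N$ onto
$V_{L_3}^+$ and $X$ to $\gm(-1)$.\quad\qed

\medskip
Together the two lemmas determine the modules $P_k$.

\begin{lem}\label{compare}
As modules for the Virasoro algebra of $\om^4$,
\begin{align*}
P_0&\cong\bigoplus_{m\ge0}L(1,4m^2)\op\bigoplus_{m\ge1}L(1,3m^2),\\
P_2&\cong\bigoplus_{m\in\Z}L(1,(3m+1)^2/3),\\
P_4&\cong\bigoplus_{m\ge0}L(1,(2m+1)^2)\op\bigoplus_{m\ge1}L(1,3m^2).
\end{align*}
\end{lem}

\prf Let $R=\om^4_1$ and $S=\om_1-R=\om^1_1+\om^2_1+\om^3_1$, and
consider the formal series $Z=\tr_{V_N}p^Sq^R$. In \eqref{Mk} the lowest
weights of the four summands are $0,2,2,2$ for $M_0$, they are
$\frac23,\frac23,\frac23,\frac83$ for $M_2$, and they are $3,1,1,5$ for
$M_4$. Also $[0,0,0]$ has no vector of weight one. Hence Lemma
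\ref{four} gives
\begin{equation}\label{first}
Z=\ch_qP_0+3p^{2/3}\ch_qP_2+2p\ch_qP_4+O(p^{5/3}).
\end{equation}

By Lemma \ref{three}, $Z$ is also the trace of
$\frac12(1+\theta)p^Sq^R$ on $V_{L_3}$, where $R$ is now the weight
operator of $\frac1{12}\gm(-1)^2$. Choose a basis $u,v$ of the
orthogonal complement of $\gm$ in $\C\ot_\Z L_3$. The monomials in the
$u(-n),v(-n),\gm(-n)$, tensored with the $e^\lm$, form a basis of
$V_{L_3}$ consisting of eigenvectors of $S$ and $R$. A factor $u(-n)$ or
$v(-n)$ adds $n$ to $S$, and a factor $\gm(-n)$ adds $n$ to $R$. For
$\lm=\sum n_i\al_i$, the eigenvalues of $R$ and $S$ on $e^\lm$ are
\[
R(\lm)=\frac13(n_1+n_2+n_3)^2,\qquad
S(\lm)=\sum_in_i^2-R(\lm)=\frac13\sum_{i<j}(n_i-n_j)^2.
\]
Only $\lm=0$ contributes to the trace of $\theta p^Sq^R$. Thus
\[
2Z=\frac1{\phi(p)^2\phi(q)}\sum_{\lm\in L_3}p^{S(\lm)}q^{R(\lm)}
+\prod_{n\ge1}\frac1{(1+p^n)^2(1+q^n)}.
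\]
We have $S(\lm)=0$ for $\lm=m\gm$ and $S(\lm)=\frac23$ for
$\lm=\pm(m\gm+\al_i)$, where $m\in\Z$ and $i=1,2,3$. For any other
$\lm$, two of the $n_i$ differ by at least $2$, so $S(\lm)\ge2$. Put
\[
A=\sum_{m\in\Z}q^{3m^2},\qquad B=\sum_{m\in\Z}q^{(3m+1)^2/3},\qquad
C=\sum_{m\in\Z}(-1)^mq^{m^2}.
\]
Using \eqref{gauss} we obtain
\begin{equation}\label{second}
2\phi(q)Z=(1+2p)A+6p^{2/3}B+(1-2p)C+O(p^{5/3}).
\end{equation}

Comparing the coefficients of $1$, $p^{2/3}$ and $p$ in \eqref{first}
and \eqref{second} yields
\begin{align*}
\phi(q)\ch_qP_0&=\tfrac12(A+C)
=\sum_{m\ge0}\bigl(q^{(2m)^2}-q^{(2m+1)^2}\bigr)+\sum_{m\ge1}q^{3m^2},\\
\phi(q)\ch_qP_2&=B=\sum_{m\in\Z}q^{(3m+1)^2/3},\\
\phi(q)\ch_qP_4&=\tfrac12(A-C)
=\sum_{m\ge0}\bigl(q^{(2m+1)^2}-q^{(2m+2)^2}\bigr)+\sum_{m\ge1}q^{3m^2}.
\end{align*}
Neither $3m^2$ with $m\ge1$ nor $(3m+1)^2/3$ has the form $n^2/4$. So by
\eqref{cone} the two sides of each asserted isomorphism have the same
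character.

Finally, $P_k$ is isomorphic to a Virasoro submodule of $V_{L_3}$, which
is a sum of Fock modules with real charge for $\gm$. Hence $P_k$ is
unitary and is a direct sum of modules $L(1,h)$ with
$h\in\frac13\Z_{\ge0}$. Since $\ch_qL(1,h)$ has leading term $q^h$, the
character determines the multiplicities by induction on $h$.\quad\qed

\medskip
Substituting Lemma \ref{compare} into Lemma \ref{four} proves the
theorem of Dong, Lam and Yamada.

\begin{thm}
With $[h_1,h_2,h_3]=L(\frac12,h_1)\ot L(\frac7{10},h_2)\ot
L(\frac45,h_3)$, there is an isomorphism of $T$-modules
\begin{align*}
V_{\sqrt2A_3}\cong{}&
\Bigl([0,0,0]\op[0,\tfrac35,\tfrac75]\op
[\tfrac12,\tfrac1{10},\tfrac75]\op[\tfrac12,\tfrac32,0]\Bigr)\\
&\qquad\ot\Bigl(\bigoplus_{m\ge0}L(1,4m^2)\op
\bigoplus_{m\ge1}L(1,3m^2)\Bigr)\\
&\op\Bigl([0,\tfrac35,\tfrac25]\op[\tfrac12,\tfrac1{10},\tfrac25]\op
[0,0,3]\op[\tfrac12,\tfrac32,3]\Bigr)\\
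&\qquad\ot\Bigl(\bigoplus_{m\ge0}L(1,(2m+1)^2)\op
\bigoplus_{m\ge1}L(1,3m^2)\Bigr)\\
&\op\Bigl([0,0,\tfrac23]\op[0,\tfrac35,\tfrac1{15}]\op
[\tfrac12,\tfrac1{10},\tfrac1{15}]\op[\tfrac12,\tfrac32,\tfrac23]\Bigr)\\
&\qquad\ot\Bigl(\bigoplus_{m\in\Z}L(1,(3m+1)^2/3)\Bigr).
\end{align*}
\end{thm}

\end{document}
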